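\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cI}{\mathcal I}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\mad}{mad}
\numberwithin{equation}{section}

\title{Local Shearer bounds from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Davies's local Shearer bound for graphs with few triangles, with the exact demand function and arbitrary positive vertex weights.
After dualizing, we choose the weights that make the bound hardest to meet.
The first-order conditions say that a certain function on the vertices is harmonic, hence constant, and this is all that Shearer's averaging argument needs.
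The same dual formulation also shortens the proof of Davies's companion theorem on fractionally $r$-colorable neighborhoods.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph and let $\cI(G)$ be its family of independent sets.
The open and closed neighborhoods of a vertex $v$ are $N_G(v)$ and $N_G[v]$.
A \emph{weighting} of $G$ is a function $w:V\to(0,\infty)$.
We put $w(S)=\sum_{v\in S}w(v)$ and call
\[
 d_{G,w}(v)=\frac{w(N_G(v))}{w(v)}
\]
the \emph{weighted degree} of $v$, omitting $G$ when it is clear.
If $\mu$ is a probability distribution on $\cI(G)$, then $\mu(v)$ is the probability that a sample from $\mu$ contains $v$.
Logarithms are natural.

Shearer~\cite{She83,She91} bounded the independence number of a triangle-free graph by selecting a random vertex, deleting its neighbors, and averaging.
Li, Rousseau and Zang~\cite{LRZ01,LRZ02} carried this argument over to graphs with sparse neighborhoods, using the functions
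\begin{equation}\label{eq:fm}
 f_m(x)=\int_0^1\frac{(1-t)^{1/m}}{m+(x-m)t}\,\mathrm dt
 \qquad(m\ge1,\ x\ge0),
\end{equation}
of which $f_1$ is Shearer's.
Kelly and Postle~\cite{KP24} asked for local versions of such bounds, in which a random independent set must contain each vertex with a probability prescribed by its degree.
Martinsson and Steiner~\cite{MS25} proved that $\mu(v)\ge f_1(d_w(v))$ is achievable in every weighted triangle-free graph.
The main results of Davies~\cite{Dav26} extend their theorem to two classes of locally sparse graphs.
We reprove these results in full. The independence polynomial bounds in~\cite{Dav26} are a separate matter and are not treated here.

\subsection{Fractional coloring with local demands}

The four theorems below are due to Davies and are numbered as in~\cite{Dav26}.
Write $\mad(H)$ for the largest average degree of a subgraph of $H$, taken to be zero if $H$ has no vertices.

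\begin{theorem}\label{thm:mad}
Let $a\ge0$, and let $w$ be a weighting of a graph $G$ in which $\mad(G[N(v)])\le a$ at every vertex.
Then some distribution $\mu$ on $\cI(G)$ satisfies
\[
 \mu(v)\ge(1-o(1))\frac{\log d_w(v)}{d_w(v)}\qquad(v\in V),
\]
where the $o(1)$ term depends only on $a$ and $d_w(v)$, and tends to zero as $d_w(v)\to\infty$.
\end{theorem}

Theorem~\ref{thm:mad} follows from an exact bound.
For a graph $H$ with a weighting $w$, put
\[
 T_H(w)=\sum_{\{x,y,z\}\text{ a triangle}}w(x)w(y)w(z),
 \qquad
 D_H(w)=\sum_{xy\in E(H)}w(x)w(y)\bigl(w(x)+w(y)\bigr).
\]
Grouping the terms of $D_H(w)$ by the squared weight gives
\begin{equation}\label{eq:D}
 D_H(w)=\sum_{v\in V(H)}w(v)^2\,w(N_H(v))=\sum_{v\in V(H)}w(v)^3d_{H,w}(v).
\end{equation}
Let $\Theta(G)$ be the least $b\ge0$ such that $6T_H(w)\le bD_H(w)$ for all induced subgraphs $H$ of $G$ and all weightings $w$ of $H$.
The next theorem is our main concern. Its case $b=0$ is the theorem of Martinsson and Steiner.

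\begin{theorem}\label{thm:main}
Let $b\ge0$, and let $w$ be a weighting of a graph $G$ with $\Theta(G)\le b$.
Then some distribution $\mu$ on $\cI(G)$ satisfies
\[
 \mu(v)\ge f_{b+1}(d_w(v))\qquad(v\in V).
\]
\end{theorem}

A graph is \emph{fractionally $r$-colorable} if it has a random independent set containing each vertex with probability at least $1/r$.
By discarding vertices at random, we can make each probability exactly $1/r$.
For $r\ge1$, let $K(r)$ be the solution $K\ge1$ of $K-1=\log(rK)$.
Since $K-1-\log K$ increases from $0$ to $\infty$ on $[1,\infty)$, the solution exists and is unique, and it equals $1$ exactly when $r=1$.

\begin{theorem}\label{thm:colasym}
Let $r\ge1$, and let $w$ be a weighting of a graph $G$ in which every neighborhood induces a fractionally $r$-colorable graph.
Then some distribution $\mu$ on $\cI(G)$ satisfies
\[
 \mu(v)\ge(1-o(1))\frac{\log d_w(v)}{K(r)d_w(v)}\qquad(v\in V),
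\]
where the $o(1)$ term depends only on $r$ and $d_w(v)$, and tends to zero as $d_w(v)\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:col}
Under the hypotheses of Theorem~\ref{thm:colasym}, some distribution $\mu$ on $\cI(G)$ satisfies
\[
 \mu(v)\ge f_1(K(r)d_w(v))\qquad(v\in V).
\]
\end{theorem}

\subsection{Comparison with earlier proofs}

Davies proves Theorem~\ref{thm:main} by extending the induction of~\cite{MS25}, which has to make progress from every weighting.
He perturbs the weights by an amount $\varepsilon$ and controls the resulting Taylor expansions uniformly in $w$.
The direction of the perturbation comes from an obstacle problem for a weighted Laplacian, whose solution is bounded by means of a cut inequality.
He then takes limits in $\varepsilon$ and in an auxiliary parameter $\beta>b$.
Our proof works at one extremal weighting and uses none of these steps.
All that remains of the Laplacian is the fact that a harmonic function on a finite connected graph is constant.

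The closest earlier argument is that of Davies, Dhawan, Methuku, Nguyen and Seo~\cite{DDMNS26}.
They obtain marginals $\Omega(1/r)\cdot f_1(d_w(v))$ in $K_r$-free graphs, a bound which does not imply the theorems above.
The plan of dualizing, maximizing the sum $\Phi$ in~\eqref{eq:Phi}, and averaging a deletion appears in their paper.
It builds on OpenAI's use of extremal weights~\cite{OAI26}, an idea that goes back to Motzkin and Straus~\cite{MS65}.
Because deletion and optimality are awkward to express in terms of $\Phi$, they pass to a second potential built from a Legendre transform of $f_1$, and prove that it has the same supremum~\cite[Sections~2.3 and~2.4]{DDMNS26}.
For $f_1$, our identity~\eqref{eq:balance} is implicit in the change of weights they use for that comparison.
Our contribution is to read this identity directly off the gradient of $\Phi$, and to show that it yields Theorem~\ref{thm:main} with no loss.
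The second potential and the comparison of suprema are then unnecessary.

The gain for Theorem~\ref{thm:col} is smaller.
We keep Davies's random experiment, which draws on Dhawan~\cite{Dha26}, and his scalar estimates.
The dual formulation lets us use a single deterministic pivot and dispense with tracking an additive error in the marginals.

\subsection{Organization}

Section~\ref{sec:general} gives a reduction common to both settings.
Theorems~\ref{thm:mad} and~\ref{thm:main} are proved in Section~\ref{sec:sparse}, and Theorems~\ref{thm:colasym} and~\ref{thm:col} in Section~\ref{sec:col}.
Beyond elementary analysis, the only result used without proof is the minimax theorem.

\section{Local demands}

\subsection{Proof overview}

By duality, we need only find, for each positive objective $u$, one independent set $I$ with $u(I)\ge\sum_vu(v)g(d_w(v))$, where $g$ is the demand function.
We make the right side as large as possible over all induced subgraphs and all their weightings, and take a smallest subgraph that is optimal.
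If this subgraph is edgeless, its vertex set is the required $I$.
If it has an edge, we show that deleting the neighbors of a suitable vertex loses nothing, contrary to minimality.

\subsection{General proof structure}\label{sec:general}

Fix $g:[0,\infty)\to(0,1]$ with $g(0)=1$.
Given $u:V\to(0,\infty)$ and an induced subgraph $H$ of $G$, define
\begin{equation}\label{eq:Phi}
 \Phi_H(w)=\sum_{v\in V(H)}u(v)\,g(d_{H,w}(v)),
 \qquad
 M(H)=\sup_w\Phi_H(w),
\end{equation}
where $w$ ranges over the weightings of $H$.
The quantity $M(H)$ is finite, and it is additive over the components of $H$.
Call $H$ \emph{critical} for $u$ if it is connected, has an edge, and satisfies $M(H')<M(H)$ for every proper induced subgraph $H'$ of $H$.

\begin{lemma}\label{lem:reduction}
Suppose that no induced subgraph of $G$ is critical for any $u$.
Then for every weighting $w$ of $G$ there is a distribution $\mu$ on $\cI(G)$ with $\mu(v)\ge g(d_w(v))$ for all $v\in V$.
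\end{lemma}

\begin{proof}
Fix a positive $u$.
Among the induced subgraphs of $G$ that maximize $M$, let $H$ have the fewest vertices.
By additivity, a component of $H$ with an edge would be critical.
So $I=V(H)$ is independent, and $u(I)=M(H)\ge\Phi_G(w)$.
Writing $B_{I,v}=\mathbf 1_{v\in I}-g(d_w(v))$, we have shown that
\[
 \max_{I\in\cI(G)}\sum_{v\in V}u(v)B_{I,v}\ge0
\]
for all positive $u$, and by continuity for all nonnegative $u$.
The minimax theorem~\cite{vN28} states that, for any finite real matrix $B$,
\[
 \max_\mu\min_v\,\EE_{I\sim\mu}B_{I,v}=\min_u\max_I\sum_vu(v)B_{I,v},
\]
where $\mu$ and $u$ range over probability distributions on the rows and columns.
An optimal $\mu$ therefore has the required marginals.
\end{proof}

Whenever $H$ and $w$ are under discussion below, neighborhoods and vertex sums are taken in $H$, and $d_v$ stands for $d_{H,w}(v)$.
If $H$ is critical, then every $d_v$ is positive.

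\subsection{Sparse neighborhoods}\label{sec:sparse}

Theorem~\ref{thm:mad} will follow from Theorem~\ref{thm:main} through an estimate from~\cite{Dav26}, whose proof we recall.

\begin{proposition}\label{prop:theta}
If $\mad(G[N(v)])\le a$ for all $v\in V$, then $\Theta(G)\le3a/2$.
\end{proposition}

\begin{proof}
Take an induced subgraph $H$, a weighting $w$ and a vertex $v$.
The set $S_t=\{x\in N(v):w(x)\ge t\}$ spans at most $a|S_t|/2$ edges.
Integration over $t>0$ gives
\[
 \sum_{xy\in E(H[N(v)])}\min\{w(x),w(y)\}\le\frac a2\,w(N(v)).
\]
Multiply by $w(v)^2$ and sum over $v$.
A triangle with weights $p\ge q\ge s$ adds at least $p^2s+q^2s\ge2pqs$ to the left side.
By~\eqref{eq:D}, we get $2T_H(w)\le aD_H(w)/2$.
\end{proof}

\subsubsection{The averaging argument}

We use two lemmas, both proved in Section~\ref{sec:proofs}.
The first collects known properties of $f_m$ from~\cite{LRZ01,LRZ02}.
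The second is the key step.

\begin{lemma}\label{lem:fm}
For $m\ge1$, the function $f_m$ is continuous and convex on $[0,\infty)$, and decreases from $f_m(0)=1$ to the limit $0$.
On $(0,\infty)$ it is smooth, with $f_m'<0$ and
\begin{equation}\label{eq:ode}
 (x+1)f_m(x)+x(x-m)f_m'(x)=1.
\end{equation}
Moreover, $f_m(x)\ge(1-o(1))(\log x)/x$ as $x\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:balance}
Let $g=f_m$ and let $H$ be critical for $u$.
Then $H$ has a weighting $w$ such that $\Phi_H(w)=M(H)$ and
\begin{equation}\label{eq:balance}
 -u(v)g'(d_v)=w(v)^2\qquad(v\in V(H)).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=b+1$ and $g=f_m$.
By Lemma~\ref{lem:reduction}, it is enough to rule out a critical induced subgraph $H$.
Suppose there is one, and take its weighting $w$ from Lemma~\ref{lem:balance}.

Consider the effect on $\Phi_H(w)$ of deleting $N(x)$, for a vertex $x$.
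The terms of $N(x)$ vanish, and the term of $x$ becomes $u(x)$.
The weighted degree of each $z\notin N[x]$ drops by $w(N(x)\cap N(z))/w(z)$.
By convexity and~\eqref{eq:balance}, its term therefore grows by at least $w(z)\,w(N(x)\cap N(z))$.
The total change is negative because $H$ is critical and $w$ is optimal, so
\begin{equation}\label{eq:delete}
 0>u(x)-\sum_{v\in N[x]}u(v)g(d_v)+\sum_{z\notin N[x]}w(z)\,w(N(x)\cap N(z)).
\end{equation}

Multiply~\eqref{eq:delete} by $w(x)$ and sum over $x$.
Since $w(N[v])=(d_v+1)w(v)$, the result is
\[
 0>\sum_vw(v)u(v)\bigl[1-(d_v+1)g(d_v)\bigr]+P,
\]
where $P$ is the sum of $w(x)w(y)w(z)$ over ordered triples in which $x$ and $z$ are distinct nonadjacent neighbors of $y$.
All triples with $x,z\in N(y)$ together contribute $\sum_yw(y)^3d_y^2$.
Those with $x=z$ contribute $D_H(w)$, and those with $x$ adjacent to $z$ contribute $6T_H(w)\le bD_H(w)$.
Hence~\eqref{eq:D} and~\eqref{eq:balance} give
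\[
 P\ge\sum_vw(v)^3d_v(d_v-m)=-\sum_vw(v)u(v)\,d_v(d_v-m)g'(d_v).
\]
Thus
\[
 0>\sum_vw(v)u(v)\bigl[1-(d_v+1)g(d_v)-d_v(d_v-m)g'(d_v)\bigr].
\]
Every bracket is zero by~\eqref{eq:ode}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mad}]
Proposition~\ref{prop:theta} allows $b=3a/2$ in Theorem~\ref{thm:main}.
Now use the last assertion of Lemma~\ref{lem:fm}.
\end{proof}

\subsubsection{Proofs of the two lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:fm}]
Write $q=m(1-t)+xt$ for the denominator in~\eqref{eq:fm}.
For $0<t<1$, the integrand is convex in $x$ and decreases to zero.
At $x=0$ it equals $(1-t)^{1/m-1}/m$, which integrates to $1$.
With dominated convergence, this proves the first assertion.

For $x>0$ we have $q\ge\min\{m,x\}$, so we may differentiate under the integral any number of times.
This gives $f_m'(x)=-\int_0^1t(1-t)^{1/m}q^{-2}\,\mathrm dt<0$.
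The left side of~\eqref{eq:ode} is then
\[
 \int_0^1(1-t)^{1/m}\,\frac{(x+1)q-x(x-m)t}{q^2}\,\mathrm dt
 =\left[-\frac{m(1-t)^{1+1/m}}{q}\right]_{t=0}^{t=1}=1.
\]
Finally, for each fixed $\varepsilon\in(0,1)$,
\[
 f_m(x)\ge\int_0^\varepsilon\frac{1-\varepsilon}{m+xt}\,\mathrm dt
 =\frac{1-\varepsilon}{x}\log\Bigl(1+\frac{\varepsilon x}{m}\Bigr)
 \sim(1-\varepsilon)\frac{\log x}{x}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
We first show that the supremum $M(H)$ is attained.
Choose $\gamma>0$ with $M(H-v)\le M(H)-2\gamma$ for every $v$.
Deleting $v$ raises no weighted degree, so
\[
 \Phi_H(w)\le u(v)g(d_v)+M(H-v).
\]
Any $w$ with $\Phi_H(w)\ge M(H)-\gamma$ therefore has $u(v)g(d_v)\ge\gamma$ for all $v$.
As $g$ tends to zero, this forces $d_v\le C$ for some $C\ge1$ independent of $w$ and $v$.
In particular, adjacent weights differ by a factor of at most $C$.
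Since $H$ is connected, rescaling such a $w$ to have maximum $1$ places it in the compact box $[C^{-|V(H)|},1]^{V(H)}$.
Rescaling does not change the continuous function $\Phi_H$, so a maximizer exists.

At a maximizer $w$, put $c_v=-u(v)g'(d_v)/w(v)^2>0$.
The weight $w(v)$ occurs only in the denominator of $d_v$ and in the numerators of $d_y$ for $y\in N(v)$, so
\[
 0=\frac{\partial\Phi_H}{\partial w(v)}
 =-u(v)g'(d_v)\frac{w(N(v))}{w(v)^2}+\sum_{y\in N(v)}\frac{u(y)g'(d_y)}{w(y)}
 =\sum_{y\in N(v)}w(y)(c_v-c_y).
\]
If $c_v$ is largest, it follows that $c_y=c_v$ for every neighbor $y$ of $v$.
By connectivity, all the $c_v$ equal one constant $c$.
Replacing $w$ by $\sqrt c\,w$ gives~\eqref{eq:balance}.
\end{proof}

\subsection{Fractionally colorable neighborhoods}\label{sec:col}

If $r=1$, then $G$ is triangle-free and Theorem~\ref{thm:col} is the case $b=0$ of Theorem~\ref{thm:main}.
So let $r>1$, and put
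\[
 K=K(r)>1,\qquad A=rK=e^{K-1},\qquad g(d)=f_1(Kd),\qquad k(d)=g(d)+dg'(d).
\]
The following two estimates come from Davies's analysis of the experiment used below.

\begin{lemma}\label{lem:scalar}
For every $d>0$,
\begin{align}
 \frac{g(d/A)}{A}&\ge g(d)-(K-1)\,k(d),\label{eq:neighbor}\\
 1-\frac1K+\frac{g(Kd)}{K}&\ge g(d)+(K-1)\,d\,k(d).\label{eq:pivot}
\end{align}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:ode}, with $m=1$ and $x=Kd$, reads
\begin{equation}\label{eq:odeK}
 K\,d\,k(d)=1-g(d)+dg'(d).
\end{equation}
The right side has derivative $dg''(d)\ge0$, so $d\,k(d)$ is nondecreasing.
Hence
\[
 d\,g(d)-\frac dA\,g(d/A)=\int_{d/A}^dt\,k(t)\,\frac{\mathrm dt}{t}\le d\,k(d)\log A,
\]
which is~\eqref{eq:neighbor}.
For~\eqref{eq:pivot}, insert the tangent bound $g(Kd)\ge g(d)+(K-1)dg'(d)$ and use~\eqref{eq:odeK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
By Lemma~\ref{lem:reduction}, it is again enough to rule out a critical $H$.
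Suppose there is one, and let $M'<M(H)$ be the largest value of $M$ on its proper induced subgraphs.
Given any weighting $w$ of $H$, choose a vertex $x$ maximizing $u(x)k(d_x)/w(x)$.
Then
\begin{equation}\label{eq:choice}
 \sum_{v\in N(x)}u(v)k(d_v)\le\frac{u(x)k(d_x)}{w(x)}\,w(N(x))=u(x)\,d_x\,k(d_x).
\end{equation}

With probability $1-1/K$, let $J=\emptyset$.
Otherwise, let $J$ be a random independent subset of $N(x)$ with all marginals $1/r$.
Form $(H',w')$ by deleting $N(x)\setminus J$ and multiplying the weights on $J$ by $A$.
Each vertex of $N(x)$ survives with probability $1/A$.
So every vertex keeps its weight in expectation, if deleted vertices are given weight zero.
We compare the terms of $\EE\,\Phi_{H'}(w')$ with those of $\Phi_H(w)$.
\begin{itemize}
\item A vertex $z\notin N[x]$ always survives with weight $w(z)$, and its expected weighted degree is $d_z$.
By Jensen's inequality, its term loses nothing.
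\item If $v\in N(x)$ survives, then none of its neighbors lies in $J$, so its weighted degree is at most $d_v/A$.
By~\eqref{eq:neighbor}, its term loses at most $(K-1)u(v)k(d_v)$.
\item The vertex $x$ is isolated in the first branch, and has expected weighted degree $Kd_x$ in the second.
By Jensen's inequality and~\eqref{eq:pivot}, its term gains at least $(K-1)u(x)d_xk(d_x)$.
\end{itemize}
By~\eqref{eq:choice}, the gain covers the losses.
In the first branch $H'$ is a proper subgraph of $H$, so
\[
 \Phi_H(w)\le\EE\,\Phi_{H'}(w')\le\Bigl(1-\frac1K\Bigr)M'+\frac1K\,M(H).
\]
Taking the supremum over $w$ gives $M(H)\le M'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colasym}]
Combine Theorem~\ref{thm:col} with the last assertion of Lemma~\ref{lem:fm}, taking $m=1$ and $x=K(r)d_w(v)$.
\end{proof}

\end{document}
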